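# A short proof of the comparison theorem for convex quadratic BSDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Briand–Hu comparison theorem for backward stochastic differential equations (BSDEs) with a convex quadratic generator and an unbounded terminal condition. One drift computation shows that $e^{\gamma(X+nD)}$ is a submartingale for every $n\ge0$. Here $D$ is a weighted difference of the two solutions, and neither $X$ nor $D$ depends on $n$. Letting $n\to\infty$ gives comparison and strict comparison, the latter with probability one. A short induction on the same family gives the Delbaen–Hu–Richou uniqueness theorem without duality.

## 1. The theorem

Let $B$ be a $d$-dimensional Brownian motion with its augmented filtration $(\mathcal F_t)$, and fix $T>0$. A solution of the BSDE with data $(\xi,f)$ is a predictable pair $(Y,Z)$ with values in $\mathbb R\times\mathbb R^d$ such that, almost surely, $Y$ is continuous, $\int_0^T(|Z_s|^2+|f(s,Y_s,Z_s)|)\,ds<\infty$, and

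$$
Y_t=\xi+\int_t^T f(s,Y_s,Z_s)\,ds-\int_t^T Z_s\cdot dB_s,\qquad 0\le t\le T.
$$

The generator $f$ may be random, with the usual predictable measurability. We write $Y^*=\sup_{t\le T}|Y_t|$.

Throughout, $(Y,Z)$ and $(Y',Z')$ are solutions with data $(\xi,f)$ and $(\xi',f')$, where almost surely

$$
\xi\le\xi',\qquad f\le f'.
$$

We assume that there are constants $\beta\ge0$ and $\gamma>0$, and a progressively measurable process $\alpha\ge0$ with integrable paths, such that almost surely, for all $t,y,y',z$:

* **(A1)** $f(t,y,\cdot)$ is convex;
* **(A2)** $|f(t,y,z)-f(t,y',z)|\le\beta|y-y'|$;
* **(A3)** $f(t,y,z)\le\alpha_t+\beta|y|+\frac\gamma2|z|^2$.

**Theorem 1.** *Suppose that $Y^*$, $(Y')^*$ and $\int_0^T\alpha_s\,ds$ have exponential moments of all orders.*

*(a) Almost surely, $Y_t\le Y'_t$ for all $t\in[0,T]$.*

*(b) If moreover $Y_0=Y'_0$, then almost surely $Y_t=Y'_t$ for all $t$, and*

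$$
\xi=\xi',\qquad \int_0^T(f'-f)(t,Y'_t,Z'_t)\,dt=0. \tag{1}
$$

This contains the main theorem of Briand and Hu [3, Theorem 5]. They assume (A3) for $|f|$, and in (b) they conclude only that (1) holds with positive probability.

## 2. Earlier proofs, and what is new

Kobylanski [12] treated bounded terminal conditions, and existence for unbounded ones was proved in [2]. I know three routes to comparison or uniqueness in the present setting.

1. **The original $\theta$-method** [3], which has a PDE antecedent in Da Lio and Ley [4]. It estimates $Y-\theta Y'$ and lets $\theta\uparrow1$. The dependence on $y$ is linearized by a $\theta$-dependent difference quotient, which leaves a remainder. Three transformations follow: an integrating factor, an exponential with constant $\gamma e^{\beta T}/(1-\theta)$, and a second integrating factor.

2. **The later form of the $\theta$-method**, developed by Fan, Hu and Tang for more general generators [8, 9, 10] and still in use [11]. This is the shortest earlier route I know. One first bounds the generator of $U=(Y-\theta Y')/(1-\theta)$. The bound contains a term $\beta|U|$, so one then needs an a priori estimate for $U^+$, proved with Tanaka's formula and a time-dependent test function. An estimate of $U^+$ gives (a), but not strict comparison.

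3. **The control method** of Delbaen, Hu and Richou [5], continued in [6, 13]. It gives uniqueness under exponential moments of fixed order. It uses the Legendre transform, a subgradient process, Girsanov's theorem, an entropy estimate and auxiliary BSDEs.

The proof below keeps the convexity inequality of the $\theta$-method. Integrating factors are classical [7], and so are exponential submartingales for quadratic BSDEs [1, 2].

The new point is the choice of process. We use

$$
Y+n\rho\,(Y-Y'),
$$

in which an explicit integrating factor $\rho$ multiplies *only the difference*. In the old notation, $\theta$ becomes the random process $n\rho_t/(1+n\rho_t)$. The derivative of $\rho$ absorbs the whole error from the dependence on $y$, and convexity applies to a random weight just as well as to a constant one. This has three consequences.

* The proof needs no a priori estimate, Tanaka formula, test function, difference quotient or change of measure. It uses no result from BSDE theory.
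* The same submartingales give strict comparison with probability one, as in the Lipschitz theory [7].
* The exponent is exactly $\gamma$ and the process is affine in $n$, so the estimate can be iterated without loss. This gives the uniqueness theorem of [5] (Section 4), which to my knowledge had previously been proved only by duality.

## 3. Proof of Theorem 1

We use the elementary fact that a nonnegative continuous local submartingale bounded by an integrable random variable is a submartingale. It follows from localization and dominated convergence.

Put $a_t=\alpha_t+\beta|Y_t|$ and

$$
X_t=Y_t+\int_0^t a_s\,ds,\qquad
\rho_t=\exp\Big(\beta\int_0^t\operatorname{sgn}(Y_s-Y'_s)\,ds\Big),\qquad
D_t=\rho_t(Y_t-Y'_t).
$$

**Step 1. For every real $n\ge0$, the process $e^{\gamma(X+nD)}$ is a submartingale.**

Write $g(z)=f(t,Y_t,z)$. The drift of $X$ is $a-g(Z)$. By the product rule, $f'\ge f$ and (A2), the drift of $D$ is

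$$
\rho\,\big[\beta|Y-Y'|+f'(t,Y',Z')-g(Z)\big]\ \ge\ \rho\,\big[g(Z')-g(Z)\big].
$$

Set $m=n\rho$ and $V=Z+m(Z-Z')$. Then $d(X+nD)=b\,dt+V\cdot dB$, where

$$
b\ \ge\ a-(1+m)\,g(Z)+m\,g(Z')\ \ge\ a-g(V)\ \ge\ -\frac\gamma2|V|^2 .
$$

The second inequality is convexity, since $Z=(V+mZ')/(1+m)$. The third is (A3). Itô's formula gives

$$
d\,e^{\gamma(X+nD)}=\gamma\, e^{\gamma(X+nD)}\Big[\big(b+\tfrac\gamma2|V|^2\big)\,dt+V\cdot dB\Big], \tag{2}
$$

so $e^{\gamma(X+nD)}$ is a local submartingale. Its supremum is integrable by the moment hypothesis, because

$$
X_t+nD_t\le\int_0^T\alpha_s\,ds+(1+\beta T)Y^*+ne^{\beta T}\big(Y^*+(Y')^*\big).
$$

Hence it is a submartingale.

**Step 2. Comparison.**

Since $D_T\le0$, Step 1 gives

$$
\mathbb E\,e^{\gamma(X_t+nD_t)}\le\mathbb E\,e^{\gamma X_T}<\infty\qquad\text{for all }n.
$$

On $\{D_t>0\}$ the left integrand tends to infinity with $n$. By Fatou's lemma, $D_t\le0$ almost surely. Continuity of the paths gives (a).

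**Step 3. Strict comparison.**

Suppose $D_0=0$, and let $\tau_k=\inf\{t:D_t\le-1/k\}\wedge T$. These times decrease to a stopping time $\sigma$. Since $-1/k\le D_{\tau_k}\le0$, we have $D_\sigma=0$. Optional sampling with $n=k^2$ gives

$$
\mathbb E\,e^{\gamma X_\sigma}\ \le\ \mathbb E\,e^{\gamma(X_{\tau_k}+k^2D_{\tau_k})}
\ \xrightarrow[k\to\infty]{}\ \mathbb E\big[e^{\gamma X_\sigma}\mathbf 1_{\{D\equiv0\}}\big].
$$

The limit is dominated convergence, with bound $\sup_te^{\gamma X_t}$. Indeed, on $\{D\equiv0\}$ we have $\tau_k=\sigma=T$, and off this event $k^2D_{\tau_k}=-k$ for all large $k$. Since $e^{\gamma X_\sigma}>0$, it follows that $D\equiv0$ almost surely.

Thus $Y\equiv Y'$, and in particular $\xi=\xi'$. The quadratic variation $\int_0^T|Z-Z'|^2dt$ of $Y-Y'$ vanishes, so $Z=Z'$ almost everywhere. Subtracting the two equations at $t=0$ gives the second identity in (1). ∎

This completes the proof of the Briand–Hu theorem.

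**Remark 1 (uniqueness).** If $(\xi,f)=(\xi',f')$, applying (a) in both directions gives $Y=Y'$. Then $Z=Z'$ almost everywhere, as in Step 3.

**Remark 2 (variants).** Step 1 uses only that $g$ is convex, that $g(z)\le a+\frac\gamma2|z|^2$, and that

$$
f(t,Y,Z)\le g(Z),\qquad f'(t,Y',Z')\ge g(Z')-\beta|Y-Y'|.
$$

So the theorem also holds when (A1)–(A3) are imposed on $f'$ instead of $f$: take $g=f'(t,Y_t,\cdot)$. Concave generators with the corresponding lower bound are covered too, since $(-Y,-Z)$ solves the BSDE with generator $-f(t,-y,-z)$.

## 4. Exponential moments of fixed order

This section is not needed for Theorem 1. Moments of all orders were used above to dominate $e^{\gamma(X+nD)}$ for large $n$. If $n$ is instead increased in small steps, each submartingale supplies the domination for the next. Set

$$
H=\sup_{t\le T}\Big(Y_t^++\int_0^t\alpha_s\,ds\Big),\qquad G=Y^*+\sup_{t\le T}\,(Y'_t)^- .
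$$

**Theorem 2.** *The conclusions of Theorem 1 remain true if its moment hypothesis is replaced by*

$$
\mathbb E\big[e^{pH}+e^{\varepsilon G}\big]<\infty\qquad\text{for some }p>\gamma\text{ and some }\varepsilon>0 .
$$

**Proof.** Fix $r\in(1,p/\gamma)$. By Hölder's inequality, we can choose $h,\delta>0$ so small that

$$
\zeta:=e^{\gamma(H+\beta hG)}\in L^r,\qquad \eta:=\exp\big(\gamma\delta e^{\beta T}G\big)\in L^{r/(r-1)}.
$$

Let $N_t=\mathbb E[\zeta\mid\mathcal F_t]$, in its continuous version. Doob's inequality gives $N^*\in L^r$, so $N^*\eta$ is integrable. Also $e^{\gamma\delta D_t}\le\eta$ for all $t$.

Let $[u,v]\subset[0,T]$ have length at most $h$, and suppose $D_v\le0$. For integers $k\ge0$ put

$$
S^{(k)}_t=\exp\Big(\gamma\Big(Y_t+\int_u^ta_s\,ds+k\delta D_t\Big)\Big),\qquad u\le t\le v .
$$

The computation leading to (2) used no moment hypothesis, so each $S^{(k)}$ has nonnegative drift. We claim that $S^{(k)}\le N$ on $[u,v]$ for every $k$.

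For $k=0$ this holds because $S^{(0)}$ is adapted and bounded by $\zeta$. If it holds for $k$, then

$$
S^{(k+1)}=S^{(k)}e^{\gamma\delta D}\le N^*\eta,
$$

so $S^{(k+1)}$ is a submartingale. Since $D_v\le0$, we have $S^{(k+1)}_v\le S^{(0)}_v\le\zeta$. Therefore $S^{(k+1)}_t\le\mathbb E[\zeta\mid\mathcal F_t]=N_t$, which proves the claim.

Thus $S^{(0)}_te^{\gamma k\delta D_t}\le N_t<\infty$ for all $k$, which forces $D\le0$ on $[u,v]$. Starting from $D_T\le0$ and moving backwards through finitely many such intervals proves (a).

For (b), stop $X$ and $D$ at $\kappa_L=\inf\{t:X_t\ge X_0+L\}\wedge T$, where $L>0$. Since $D\le0$, each stopped process $e^{\gamma(X+nD)}$ is bounded by the constant $e^{\gamma(X_0+L)}$, so it is a submartingale. The optional sampling argument of Step 3, applied to the stopped processes, gives $D=0$ on $[0,\kappa_L]$. Let $L\to\infty$ and finish as in Step 3. ∎

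In our sign convention, the uniqueness theorem of Delbaen, Hu and Richou [5, Section 3] says that, under (A1)–(A3), there is at most one solution such that

$$
\mathbb E\big[e^{pH}+e^{\varepsilon\sup_tY_t^-}\big]<\infty\qquad\text{for some }p>\gamma,\ \varepsilon>0 .
$$

For two such solutions, $G\le H+\sup_tY_t^-+\sup_t(Y'_t)^-$ has an exponential moment of some positive order, and the same holds with their roles exchanged. Applying Theorem 2 in both directions gives their uniqueness statement. We make no claim about their control representation, or about the critical case $p=\gamma$, which is treated under strong convexity in [6].
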